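\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Simple very special divisors and the genus\\ of real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monnier described the very special linear systems that are compounded of an
involution. We show that, on a real curve whose genus $g$ is large compared
with its number $s$ of real components, the only other very special systems
are pencils and their residuals. We prove that the exact threshold is
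$g>3s-3$ for webs, for systems of dimension at least $s/2$, for curves of
gonality at most $6$ and for $s\leq 10$. Simple very special systems are
constructed in every admissible genus up to $3s-3$.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}

Let $X$ be a real curve, that is, a smooth projective geometrically connected
curve over $\RR$. We write $g$ for its genus, $K$ for a canonical divisor and
$C_1,\ldots,C_s$ for the connected components of $X(\RR)$. The curve is an
$M$-curve if $s=g+1$. It is separating if $X(\CC)\setminus X(\RR)$ falls into
two halves $X^+$ and $X^-$; then $g-s$ is odd. For a divisor $D$ on $X$ we put
$\ell(D)=h^0(\cO(D))$, and $\delta(D)$ is the number of components $C_i$ on
which $D$ has odd degree. This number depends only on the class of $D$, and
$\delta(K-D)=\delta(D)$ (see \cite{GH}).

When $s\geq g$, Huisman \cite{Hu} sharpened Clifford's inequality to
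$\dim|D|\leq\frac12(\deg D-\delta(D))$. The divisors for which this fails on
other curves have been studied by Monnier \cite{Mo1,Mo2,Mo3}.

\begin{defn}
An effective special divisor $D$ is very special if
$\dim|D|>\frac12(\deg D-\delta(D))$.
\end{defn}

By Riemann--Roch, $|D|$ is very special if and only if $|K-D|$ is. A base
point free system is simple if it maps $X$ birationally onto its image. The
main result of \cite{Mo2} describes the very special systems that are not
simple.

\begin{thm}\label{monnier}{\rm\cite[Th. 2.5, Th. 4.1]{Mo2}}
Let $|D|$ be a base point free, non-simple, very special system of dimension
$r>1$. Then $r$ and $g$ are odd, $\delta(D)=s$, $\deg D=s+2r-2$, and
$|D|=\pi^*|D'|$, where $\pi:X\to X'$ is a double covering of an $M$-curve and
two components of $X(\RR)$ lie over each component of $X'(\RR)$.
\end{thm}

We call such a $\pi$ a very special covering. If $g'$ is the genus of $X'$,
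then $s=2g'+2$.

Much less is known about simple systems. The first examples, residual to a
$g^1_3$, are in \cite{Mo2}. The paper \cite{Mo3} treats the curves with
$s\leq4$ or $s\geq g-4$, and those whose real and complex gonalities are equal
and at most $4$. It also shows that a very special web (a system of dimension
$3$) has degree $s+4$, and that if the web is simple and its image lies on a
quadric, then this image has bidegree $(s,4)$. In that case $g\leq 3s-3$. For
a web whose image is not known to lie on a quadric, Castelnuovo's bound only
gives $g\leq\frac14(s+2)^2$.

Our main result replaces the hypothesis of non-simplicity in
Theorem~\ref{monnier} by numerical conditions.

\begin{thm}\label{main}
Let $D$ be a very special divisor with
$r=\min(\dim|D|,\dim|K-D|)\geq2$. Assume that
$$g>3s-3$$
and that one of the following conditions holds:
\begin{description}
\item[(i)] $r=3$;
\item[(ii)] $2r\geq s$;
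\item[(iii)] the gonality of $X_\CC$ is at most $r+1$;
\item[(iv)] $g>r(s-1)+\binom r2$;
\item[(v)] $g>3(s-1)+\frac{1}{\sqrt2}(s-1)^{3/2}$.
\end{description}
Then $X$ has a unique very special covering $\pi:X\to X'$. Apart from pencils
and their residuals, the very special systems on $X$ are exactly the systems
$\pi^*|F'|$ with $\delta(F')=g'+1$ and $\deg F'=g'+\rho$, where $\rho$ is odd
and $3\leq\rho\leq g-s-2$. In particular $D$ and $K-D$ are not simple.
\end{thm}

The number $3s-3$ cannot be lowered, and there is no gap below it.

\begin{thm}\label{existence}
Let $r\geq3$ be odd, and let $g,s$ be positive integers with $g-s$ odd and
$s+r\leq g\leq3s-3$. There is a real curve of genus $g$, with $s$ real
components and gonality at most $4$, that carries a simple very special system
of dimension $r$.
\end{thm}

The next statement classifies all the very special systems on a curve, with no
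hypothesis on the system.

\begin{cor}\label{all}
Assume either that $g>3(s-1)+\frac1{\sqrt2}(s-1)^{3/2}$, or that $g>3s-3$ and
$s\leq10$, or that $g>3s-3$ and $X_\CC$ has gonality at most $6$. Then every
very special system on $X$ is a pencil, the residual of a pencil, or induced
by a very special covering. The last case does not occur if $s$ is odd.
\end{cor}

\begin{cor}\label{geography}
Let $r\geq2$, and assume $r=3$, or $2r\geq s$, or $s\leq10$. Some real curve
of genus $g$ with $s$ real components has a simple very special system of
dimension $r$ and degree at most $g-1$ if and only if $r$ and $g-s$ are odd
and
$$s+2r-1\leq g\leq 3s-3.$$
\end{cor}

We expect the inequality $g>3s-3$ alone to suffice in Theorem~\ref{main}, but
we have not proved this. The case left open is that where $5\leq r<s/2$, the
gonality exceeds $r+1$, and $g$ satisfies neither (iv) nor (v).

Section~2 computes the degree of a very special divisor, which we need as a
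tool. Section~3 deals with conditions (ii) to (v). The hardest case is that of
webs, treated in Section~4 by means of complex orientations. The proofs are
completed in Section~5.

\subsection{Preliminaries}

We use two classical bounds \cite{ACGH}. If $X$ has a simple $g^r_d$, then
Castelnuovo's bound says that
\begin{equation}\label{cast}
g\leq\sum_{i\geq1}\bigl(d-1-i(r-1)\bigr)_+ ,
\end{equation}
where $t_+=\max(t,0)$. If $X$ has morphisms of degrees $n_1,n_2$ to curves of
genera $g_1,g_2$, which together generate its function field, then the
Castelnuovo--Severi inequality says that
\begin{equation}\label{cs}
g\leq n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\end{equation}

Let $f:X\to\PP^2_\RR$ be birational onto a curve of degree $n$. A component
$C_i$ is a pseudo-line of $f$ if its class in $H_1(\PP^2(\RR),\ZZ/2)$ is not
zero. Let $\delta$ be the number of pseudo-lines. To an effective divisor $Z$
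of degree $2$ on $X_\CC$ we attach an integer $\mu(Z)\geq0$. If $Z=P+Q$ with
$P\neq Q$, it is the intersection number of the branches of $f$ at $P$ and at
$Q$. If $Z=2P$, it is the delta invariant of the branch at $P$. We call $Z$ a
double divisor of $f$ if $\mu(Z)>0$. We have $\mu(\bar Z)=\mu(Z)$ and
$\sum_Z\mu(Z)=\binom{n-1}2-g$. Under a small deformation of $f$, the
multiplicities of the double divisors close to $Z$ add up to $\mu(Z)$.

For $i\neq j$ put $\mu_{ij}=\sum_{P\in C_i,\,Q\in C_j}\mu(P+Q)$. Modulo $2$
this is the intersection number of $f(C_i)$ and $f(C_j)$, so it is odd exactly
when $C_i$ and $C_j$ are both pseudo-lines. We define the excess of $f$ by
$$\ex(f)=\binom{n-1}2-\binom\delta2-g .$$
Then
\begin{equation}\label{excess}
\ex(f)=\sum_{i<j}2\Bigl[\frac{\mu_{ij}}2\Bigr]+{\sum}'\mu(Z)\ \geq\ 0,
\end{equation}
where $[\ ]$ is the integral part and $\sum'$ runs over the divisors $Z$ that
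are not the sum of two real points on different components. The inequality
$\ex(f)\geq0$ is the one Monnier uses in \cite[\S3]{Mo2} to exclude very
special nets.

\section{The degree of a very special divisor}

The equalities $\delta(D)=s$ and $\deg D=s+2r-2$ of Theorem~\ref{monnier},
obtained in further cases in \cite{Mo3}, are needed here for simple divisors
too. We derive them from the cohomology of symmetric products. The idea of
proving inequalities of Clifford type in this way appears in \cite{Ka,KS}.

Assume $s\geq1$. Let $Y$ be the closed surface obtained from
$X(\CC)/{\rm conj}$ by contracting each boundary circle $C_i$ to a point
$c_i$. It is orientable if and only if $X$ is separating. Cohomology is taken
with coefficients in $\ZZ/2$, so that $\dim H^1(Y)=g+1-s$.

An effective divisor $F$ on $X$ defines a point
$$\langle F\rangle\in\Sym^eY,\qquad e=\tfrac12(\deg F-\delta(F)).$$
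It consists of the images of the non-real closed points of $F$, with their
multiplicities, and of the points $c_i$ with multiplicities
$[\frac12\deg(F|_{C_i})]$. This point depends continuously on $F$, and
$\langle E+F\rangle=\langle E\rangle+\langle F\rangle$ if $\delta(E)=0$. A
class in $H^1(Y)$ induces a class in every $H^1(\Sym^jY)$, and these classes
are additive under addition of cycles. We write $\alpha_\gamma$ for those
induced by the Poincar\'e dual of a closed curve $\gamma\subset Y$.

\begin{lem}\label{loop}
Assume $\dim|D|\geq1$, and let $x$ generate $H^1$ of the real projective space
$|D|$. The pull-back of $\alpha_\gamma$ by $F\mapsto\langle F\rangle$ is $0$
if $\gamma$ is two-sided, and $x$ if $\gamma$ is one-sided.
\end{lem}

\begin{proof}
Take a pencil in $|D|$, given by a real rational function $\varphi$, and put
$\gamma$ in general position. The value of $\alpha_\gamma$ on the pencil is
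the parity of the number of points of $\gamma$ at which $\varphi$ is real.
Lift $\gamma$ to a path in $X(\CC)\setminus X(\RR)$ starting at a point $z$
with $\varphi(z)$ non-real. This path ends at $z$ if $\gamma$ is two-sided and
at $\bar z$ otherwise. Its image under $\varphi$ crosses $\PP^1(\RR)$ an even
number of times in the first case and an odd number of times in the second.
\end{proof}

\begin{prop}\label{degree}
Let $D$ be a very special divisor of degree $d$, and let $r=\dim|D|$. Then $X$
is separating, $\delta(D)=s$, $r$ is odd, $d=s+2r-2$, and $|D|$ is base point
free.
\end{prop}

\begin{proof}
Clifford's inequality gives $s\geq1$. Put $e=\frac12(d-\delta(D))$, so that
$r>e\geq0$.

First assume $d\leq g-1$ and $\delta(D)\geq s-1$. Let $k=[r/2]$. Some member
of $|D|$ contains $k$ given non-real closed points, so $k\leq e$. Hence
$\dim H^1(Y)\geq d+2-s\geq2k+1$, and $Y$ is the connected sum of an orientable
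surface $S$ of genus $k$ and of another surface, which we may take to contain
the $c_i$. Let $\gamma_1,\ldots,\gamma_{2k}$ be the two-sided curves of a
standard basis of $H_1(S)$.

Let $M$ be the space of effective divisors $E$ on $X$ with $\deg E=2k$ and
$\delta(E)=0$. It is a closed manifold of dimension $2k$. Let
$\alpha\in H^{2k}(M)$ be the pull-back of
$\alpha_{\gamma_1}\cdots\alpha_{\gamma_{2k}}$. Give $S$ a complex structure
and contract the other summand of $Y$. We obtain maps
$$M\to\Sym^kY\to\Sym^kS\to{\rm Jac}(S),$$
and $\alpha$ is the pull-back of the top class of the Jacobian. By Jacobi
inversion, a general point of the Jacobian has a single preimage in $M$, near
which the composite is a homeomorphism. So $\alpha\neq0$. (If $k=0$, then $M$
is a point and $\alpha=1$.)

The set $T=\{(F,E)\in|D|\times M:\ E\leq F\}$ is the zero set of a section of
$\cO(1)\otimes\mathcal L$, where $\mathcal L$ is the real vector bundle of
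rank $2k$ on $M$ with fibres $H^0(\cO_E(D))$. A class that vanishes on $T$ is
therefore annihilated by $w=w_{2k}(\cO(1)\otimes\mathcal L)$. Now $w$ is the
sum of $x^{2k}$ and of terms of positive degree in $H^*(M)$, so
$\alpha x^{r-2k}w=\alpha x^r\neq0$. Thus
\begin{equation}\label{nonzero}
\alpha\, x^{r-2k}\neq0\quad\text{in } H^*(T).
\end{equation}
On $T$ we have $\langle F\rangle=\langle E\rangle+\langle F-E\rangle$. By
Lemma~\ref{loop}, $\alpha$ is equal on $T$ to the pull-back $\alpha'$ of
$\alpha_{\gamma_1}\cdots\alpha_{\gamma_{2k}}$ under the map
$(F,E)\mapsto\langle F-E\rangle\in\Sym^{e-k}Y$. The target has dimension
$2(e-k)$, so (\ref{nonzero}) gives $2k\leq e$. From $e<r\leq2k+1$ we get
$r=2k+1$ and $e=2k$.

Suppose that $Y$ contains a one-sided curve. Lemma~\ref{loop} then gives
$x=\beta+\beta'$ on $T$, where $\beta$ and $\beta'$ are pulled back from
$\Sym^kY$ by $\langle E\rangle$ and by $\langle F-E\rangle$. Both terms of
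$\alpha x=\alpha\beta+\alpha'\beta'$ come from $H^{2k+1}(\Sym^kY)=0$, which
contradicts (\ref{nonzero}). So $X$ is separating.

Now assume only $d\leq g-1$. Subtracting a general point of a component on
which $D$ has even degree lowers $r$ and $e$ by one, so the system remains
very special. If $\delta(D)<s$, repeating this produces very special systems
with $\delta=s-1$ and with $\delta=s$ whose dimensions differ by one. This is
impossible, since both dimensions are odd. Hence $\delta(D)=s$ and the first
case applies to $D$.

If $d>g-1$, we apply the above to $K-D$ and use Riemann--Roch. We get
$d-2r=s-2$, and $r=g+1-s-\dim|K-D|$ is odd. Finally, the moving part of $|D|$
is very special \cite[Lem. 2.3]{Mo2} of dimension $r$. Its degree is therefore
$s+2r-2=d$.
\end{proof}

In particular, if $X$ has a very special divisor, then $g\equiv3s-3$ modulo
$2$. Moreover, an effective special divisor $F$ with $\delta(F)=s$ satisfies
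\begin{equation}\label{cliff}
\deg F-2\dim|F|\geq s-2,
\end{equation}
with equality if and only if $F$ is very special.

\section{Simple very special divisors}

Throughout this section, $D$ is a simple very special divisor of degree
$d\leq g-1$. We write $r=\dim|D|=2k+1$, with $k\geq1$, and $u=s-1$. Thus
$d-1=u+4k$.

\begin{prop}\label{large}
We have $r\leq s-1$ and
\begin{equation}\label{cast2}
g\leq3u+\sum_{i\geq2}(u-2ki)_+ .
\end{equation}
If $2r\geq s$, then $g\leq3s-3$.
\end{prop}

\begin{proof}
The bound (\ref{cast}) reads $g\leq(u+2k)+u+\sum_{i\geq1}(u-2ki)_+$. If
$u\leq2k$, it gives $g\leq 2u+2k<d$, contrary to our assumption. So $u\geq r$,
and (\ref{cast2}) follows. If $2r\geq s$, then $u\leq4k+1$ and the sum in
(\ref{cast2}) is at most $1$. We conclude by parity.
\end{proof}

\begin{prop}\label{bounds}
There is a birational morphism from $X$ to a real plane curve of degree $s+r$
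with $s-1$ pseudo-lines. Moreover
$$g\leq r(s-1)+\binom r2\qquad\text{and}\qquad
g\leq3(s-1)+\frac1{\sqrt2}(s-1)^{3/2}.$$
\end{prop}

\begin{proof}
Project successively from $r-2$ general points of $C_1$. As $C_1$ is Zariski
dense, each projection is birational by the trisecant lemma, and lowers the
degree by one. Since $r-2$ is odd, the pseudo-lines of the resulting plane
model are $C_2,\ldots,C_s$. By (\ref{excess}),
$g\leq\binom{u+r}2-\binom u2=ru+\binom r2$.

If $k\leq\sqrt{u/8}$, this gives
$g-3u\leq2ku-2u+2k^2+k\leq2ku\leq u^{3/2}/\sqrt2$. If $k\geq\sqrt{u/8}$, then
(\ref{cast2}) gives
$$g-3u\leq\int_0^\infty(u-2kt)_+\,dt=\frac{u^2}{4k}\leq\frac{u^{3/2}}{\sqrt2}.
$$
\end{proof}

\begin{lem}\label{cover}
If $X$ has a very special covering, then $g<3s-3$.
\end{lem}

\begin{proof}
On the plane model of Proposition~\ref{bounds}, a general pencil of lines
gives a function of degree $s+r$ that does not factor through the covering. By
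(\ref{cs}) and Proposition~\ref{large},
$g\leq2g'+s+r-1=2s+r-3\leq3s-4$.
\end{proof}

When the gonality is small, $D$ can be enlarged until Proposition~\ref{large}
applies.

\begin{prop}\label{gonality}
If the gonality of $X_\CC$ is at most $r+1$, then $g\leq3s-3$.
\end{prop}

\begin{proof}
Suppose $g\geq3s-1$. Let $G$ be a member of a base point free pencil of degree
at most $r+1$ on $X_\CC$. The divisor $B=G+\bar G$ is real and base point
free, with $\delta(B)=0$ and degree $t\leq2r+2$. For $j\in\ZZ$ put
$$c(j)=\deg(D+jB)-2\ell(D+jB)+2 .$$
The base point free pencil trick gives $\ell(F-B)+\ell(F+B)\geq2\ell(F)$ for
every $F$, so $c$ is concave. We have $c(0)=s-2$. We also have
$c(-1)\geq s-2$: this follows from (\ref{cliff}) if $\ell(D-B)>0$, and
otherwise $c(-1)=d-t+2\geq s-2$. By concavity, $c(j)\leq s-2$ for all
$j\geq0$.

Let $j\geq0$ be the largest integer such that $D_1=D+jB$ has degree at most
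$g-1$. Then $D_1$ is effective and special, with $\delta(D_1)=s$, and so it is
very special. Its dimension $r_1$ satisfies $r_1\geq r$ and
$$s+2r_1-2=\deg D_1\geq g-t\geq3s-2r-3 .$$
Hence $4r_1\geq2r_1+2r\geq2s-1$, that is, $2r_1\geq s$. By
Proposition~\ref{large}, $D_1$ is not simple. Theorem~\ref{monnier} then
provides a very special covering, which contradicts Lemma~\ref{cover} applied
to $D$.
\end{proof}

\section{Very special webs}

For a simple web, Proposition~\ref{bounds} and parity give $g\leq3s-1$. To
exclude equality we compare the plane projections of $X$ from all the real
points of $\PP^3$. We begin with some facts on complex orientations.

Let $S$ be a union of disjoint oriented circles in $\PP^2(\RR)$. For
$p\notin S$, let $w(p)$ be the degree of the projection of $S$ onto the pencil
of lines through $p$. Its sign depends on a local orientation at $p$, and it
jumps by $2$ across $S$. We put
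$$\Phi(S)=\sum_R\chi(R)\,w(R)^2,$$
where $R$ runs over the components of $\PP^2(\RR)\setminus S$. We use
Rokhlin's formula \cite{Ro} in the form it takes for nodal curves; see
\cite{Vi} and also \cite[\S3]{IMR}.

\begin{thm}\label{rokhlin}
Let $X$ be separating, and let $f:X\to\PP^2_\RR$ be birational onto a nodal
curve of degree $n$. Orient $X(\RR)$ as the boundary of $X^+$. Let $S$ be
obtained from $f(X(\RR))$ by smoothing the crossings in accordance with the
orientation, and by adding a small, suitably oriented oval around each
solitary node. Then $\Phi(S)=n^2-4\sigma$, where $\sigma$ is the number of
non-real nodes with one branch in $X^+$ and the other in $X^-$.
\end{thm}

\begin{lem}\label{arrangement}
Let $J_1,\ldots,J_s$, with $s\geq2$, be oriented one-sided circles embedded in
$\PP^2(\RR)$ in general position, and let $n_{ij}=\#(J_i\cap J_j)$. The
oriented smoothing $S$ of their union satisfies $|w|\leq s$ and
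$$\Phi(S)\leq s^2+4\sum_{i<j}(n_{ij}-1).$$
\end{lem}

\begin{proof}
Let $\varepsilon_i=\pm1$ be the function $w$ of the circle $J_i$, extended by
$0$ on $J_i$, and let $v=\sum\varepsilon_i$. Away from the circles $w=v$, so
$|w|\leq s$. The $J_i$ define a cell decomposition of $\PP^2(\RR)$. For a
function $h$ constant on cells, write
$\int h=\sum_\tau(-1)^{\dim\tau}h(\tau)$.

At a vertex where $v=a$, the four half-edges carry the values
$a+1,a+1,a-1,a-1$, and the four quadrants carry $a+2,a,a-2,a$. The vertex and
its half-edges, the latter counted with weight $\frac12$, contribute $-a^2-2$
to $\int v^2$. The smoothing joins the two quadrants of value $a$ by a band,
which contributes $-a^2$ to $\Phi(S)$. Therefore
$$\Phi(S)=\int v^2+2\sum_{i<j}n_{ij}
=s+2\sum_{i<j}\Bigl(n_{ij}+\int\varepsilon_i\varepsilon_j\Bigr).$$
The complement of $J_i\cup J_j$ consists of $n_{ij}+1$ discs, and
$\varepsilon_i\varepsilon_j$ takes both signs on them. So
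$\int\varepsilon_i\varepsilon_j\leq n_{ij}-1$, and the lemma follows.
\end{proof}

\begin{lem}\label{nest}
Let $X$ be separating, with $s\geq2$. Let $f:X\to\PP^2_\RR$ be birational onto
a nodal curve of degree $s+4$, with $s$ pseudo-lines and $\ex(f)=4$. Assume
that $f$ has a double divisor supported on $X^+$. Then there is exactly one
$j$ such that $f(C_j)$ crosses itself. Moreover $f(C_j)$ separates every
solitary node from every $f(C_i)$ with $i\neq j$.
\end{lem}

\begin{proof}
The given divisor and its conjugate contribute $2$ to the excess and nothing
to $\sigma$. By (\ref{excess}), there are three possibilities for the rest of
the excess.

If it comes from a second pair of non-real nodes, then $\sigma\leq2$, while
$\Phi(S)\leq s^2$ by Lemma~\ref{arrangement}. If it comes from a pair $i,j$
with $\mu_{ij}=3$, then $\sigma=0$ and $\Phi(S)\leq s^2+8$. Both cases
contradict Theorem~\ref{rokhlin}.

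So $\sigma=0$, every $\mu_{ij}$ is $1$, and there are two further real nodes,
each of them solitary or a self-crossing of some $f(C_i)$. Smooth these two
nodes first. Each $f(C_i)$ becomes a one-sided circle $J_i$ together with at
most as many ovals as it had self-crossings. The only common point of $f(C_i)$
and $f(C_j)$ lies on $J_i\cap J_j$, because these two circles must meet. We
thus get at most two ovals in all, disjoint from each other and from the
$J_i$.

Adding an empty oval changes $\Phi$ by $(w\pm2)^2-w^2$. Unless there are two
nested ovals, Lemma~\ref{arrangement} therefore gives
$$\Phi(S)\leq s^2+2(4s+4)<(s+4)^2,$$
contrary to Theorem~\ref{rokhlin}. So there are two nested ovals. In
particular, every $f(C_i)$ with a self-crossing yields an oval.

The outer oval cannot come from a solitary node, so it comes from some
$f(C_j)$. For $i\neq j$, the curve $f(C_i)$ is connected, not contractible and
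disjoint from this oval, so it lies outside. Hence the inner oval comes from
$f(C_j)$ or from a solitary node. In the latter case, this node lies inside
the loop of $f(C_j)$. This proves both assertions.
\end{proof}

\begin{thm}\label{webs}
If $X$ has a simple very special web, then $g\leq3s-3$.
\end{thm}

\begin{proof}
Let $|D|$ be the web. By Proposition~\ref{degree}, $X$ is separating,
$\deg D=s+4$ and $\delta(D)=s$. Since $\dim|K-D|\geq1$ we have $g\geq s+3$,
and (\ref{cast}) then forces $s\geq3$. Suppose that $g\geq3s-1$. Then
$\deg D\leq g-1$, and Propositions~\ref{large} and~\ref{bounds} give
$$s\geq7,\qquad g=3s-1 .$$
Let $\varphi:X\to\PP^3_\RR$ be the morphism defined by $|D|$. For
$q\in\PP^3(\RR)$, let $f_q$ be its composite with the projection from $q$. If
$q\notin\varphi(X)$, then $f_q$ has degree $s+4$ and $s$ pseudo-lines. If $q$
is a smooth point of $\varphi(X)$ lying on $\varphi(C_i)$, then $f_q$ has
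degree $s+3$, and its pseudo-lines are the components other than $C_i$. When
$f_q$ is birational we obtain, in these two cases respectively,
\begin{equation}\label{fourone}
\ex(f_q)=4,\qquad\qquad\ex(f_q)=1 .
\end{equation}

\medskip\noindent{\it Claim 1: $\varphi$ is an embedding, and every $f_q$ is
birational.}

Suppose that $\varphi$ does not embed some effective divisor $Z$ of degree $2$
on $X_\CC$. The projection from a general point of any $C_i$ is birational of
excess $1$, and $Z$ and $\bar Z$ are double divisors for it. So $Z=\bar Z$. If
$Z$ joined $C_i$ to another component $C_j$, this projection would have
$\mu_{ij}$ even and positive, contrary to (\ref{excess}). Hence
$\delta(D-Z)=s$. Then $|D-Z|$ is very special, of degree $s+2$ and dimension
at least $2$, which contradicts Proposition~\ref{degree}. From now on we
identify $X$ with $\varphi(X)$.

Suppose that $f_q=h\circ\pi$, where $\pi:X\to X'$ has degree $t\geq2$ and $h$
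is birational onto a curve of degree $n'$, with $\delta'$ pseudo-lines. Each
pseudo-line of $f_q$ covers a pseudo-line of $h$ with odd degree, so $f_q$ has
at most $t\delta'$ pseudo-lines. It follows that $t(n'-\delta')\leq4$. A real
line through the image of a non-real point of $X'$ shows that
$n'\geq\delta'+2$. So $t=2$, $n'=\delta'+2$ and $2\delta'\leq s$. Since
$\ex(h)\geq0$, the genus of $X'$ is at most $\delta'$. Applying (\ref{cs}) to
$\pi$ and a general pencil of planes, we get $g\leq2s+3<3s-1$, a
contradiction.

\medskip
For an effective divisor $Z$ of degree $2$, let $L(Z)$ be the line that it
spans. If $q\notin X$, then $Z$ is a double divisor of $f_q$ exactly when
$q\in L(Z)$. The letters $z,z'$ will denote points of $X^+$, possibly equal.

\medskip\noindent{\it Claim 2:
\begin{description}
\item[(a)] If $Z$ is supported on $C_j$, then $L(Z)$ meets no $C_i$ with
$i\neq j$.
\item[(b)] The line $L(z+\bar z)$ contains at most one point of $X(\RR)$.
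\item[(c)] The line $L(z+z')$ is not real and does not meet $X(\RR)$.
\end{description}}

In each case a failure contradicts (\ref{fourone}). For (a), the projection
from a point of $Z$ would have $\mu_{ij}$ even and positive. For (b), if the
line contained two real points $P,Q$ of $X$, then $z+\bar z$, $z+P$ and
$\bar z+P$ would be double divisors of $f_Q$. For (c), if the line contained
$P\in X(\RR)$, then $z+z'$ and $\bar z+\bar z'$ would be double divisors of
$f_P$. If the line were real, it would contain $z+z'+\bar z+\bar z'$, and the
projection from a general real point of it would have excess at least $6$.
Indeed there would be six double divisors if $z\neq z'$. If $z=z'$, there
would be two singular branches with intersection number at least $4$.

\medskip
Let $U$ be the set of points of $\PP^3(\RR)$ that lie on some line $L(z+z')$.
It is disjoint from $X$ by (c). It is open, because double divisors persist
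under deformation. The points $q\in U$ for which $f_q(X)$ is nodal are dense
in $U$, and Lemma~\ref{nest} assigns to each of them an index $j$, which we
call its type. Let $U_j$ be the closure in $\PP^3(\RR)$ of the set of points
of type $j$. Then $U\subset U_1\cup\cdots\cup U_s$. By compactness of $C_j$,
\begin{equation}\label{secant}
\text{every $q\in U_j$ lies on a line $L(Z_j)$ with $Z_j$ supported on $C_j$.}
\end{equation}

\medskip\noindent{\it Claim 3: Let $q\in U_j\setminus X$, and let $Z$ be a
double divisor of $f_q$ with $\mu(Z)=1$. Assume that $Z$ is supported on
$C_i$, or that $Z=z+\bar z$ and $L(Z)$ meets $C_i$. Then $i=j$.}

Suppose $i\neq j$. The line $L(Z)$ projects to a point $p$ of $f_q(C_i)$, and
$p\notin f_q(C_j)$ by (a) and (b). Choose a small disc
$\Delta\subset\PP^2(\RR)$ around $p$, and then a point $q'$ of type $j$ close
enough to $q$. The disc $\Delta$ meets $f_{q'}(C_i)$ and misses $f_{q'}(C_j)$.
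Since $\mu(Z)=1$, exactly one double divisor of $f_{q'}$ is close to $Z$. It
is therefore real, and it gives a node in $\Delta$ which is either a
self-crossing of $f_{q'}(C_i)$ or solitary. Lemma~\ref{nest} excludes both.

\medskip\noindent{\it Claim 4: Let $q\in U_j$. If $q\in U\cap U_i$, or if
$q\in L(z+P)$ with $P\in C_i$, then $i=j$.}

Suppose $i\neq j$, and take $Z_j$ as in (\ref{secant}). In the first case
$f_q$ has four double divisors $z+z'$, $\bar z+\bar z'$, $Z_i$ and $Z_j$. Its
excess is $4$, so $\mu(Z_i)=1$, and this contradicts Claim~3. In the second
case $q\neq P$ by (a). The line $L(z+P)$ is thus real and contains $\bar z$,
and $q\notin X$ by (b). Now $f_q$ has the four double divisors $z+\bar z$,
$z+P$, $\bar z+P$ and $Z_j$. So $\mu(z+\bar z)=1$, which again contradicts
Claim~3.

\medskip
Let $W$ be the space of pairs $(z,H)$, where $z\in X^+$ and $H$ is a real
plane through $z$. It is a circle bundle over $X^+$, hence connected. The
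divisor $H\cdot X$ has degree $s+4$ and contains $z+\bar z$ and a point of
each $C_i$. So exactly one of the following holds.
\begin{itemize}
\item The divisor $H\cdot X$ has degree $3$ on one component $C_i$, and degree
$1$ on the others. We then put $(z,H)$ in $W_i$.
\item The non-real part of $H\cdot X$ is $z+\bar z+z'+\bar z'$. By (c), the
line $L(z+z')$ of the real plane $H$ has a single real point $q$, and
$q\in U$. By Claim~4, $q$ lies in exactly one $U_i$. We put $(z,H)$ in $W_i$.
\end{itemize}
Thus $W$ is the disjoint union of $W_1,\ldots,W_s$. The next two claims
contradict the connectedness of $W$ and finish the proof.

\medskip\noindent{\it Claim 5: Each $W_j$ is closed.}

Let $(z_n,H_n)\in W_j$ converge to $(z,H)\in W$. If infinitely many terms are
of the first kind, then $H\cdot X$ has degree at least $3$ on $C_j$, and
$(z,H)\in W_j$. Otherwise we may assume that all terms are of the second kind,
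that $z_n'$ converges to $y\in X^+\cup X(\RR)$, and that $q_n$ converges to
$q$. Then $q\in U_j$ and $q\in L(z+y)$. If $y\in X^+$, the pair $(z,H)$ is of
the second kind with real point $q$, so it lies in $W_j$. If $y\in C_i$, then
$H\cdot X$ has degree $3$ on $C_i$, and $i=j$ by Claim~4.

\medskip\noindent{\it Claim 6: No $W_i$ is empty.}

Suppose $W_i=\emptyset$. Fix $P\in C_i$ and put $f=f_P$. The real lines that
meet $f(C_i)$ form a connected family. They correspond to planes whose section
has degree at least $3$ on $C_i$, so they cut on $X$ divisors with only real
points. The degree of these divisors on $C_i$ is then constant in the family.
It is equal to $2$ or $4$.

Since $\ex(f)=1$, some real double divisor $Z$ of $f$ is supported on a single
component or has the form $z+\bar z$. The latter is impossible, because some
line of the family passes through $f(Z)$. By (a), $Z$ is supported on $C_i$.
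The line through $f(Z)$ and another point of $f(C_i)$ shows that the constant
degree is $4$. A general tangent line to $f(C_i)$ therefore cuts on $C_i$ a
divisor $2Q+Q'+Q''$ with $Q,Q',Q''$ distinct. Moving this line slightly, we
turn $2Q$ into a pair of conjugate points, while $Q'$ and $Q''$ stay real.
This gives a line of the family with a non-real intersection point, a
contradiction.
\end{proof}

\section{Classification and construction of very special divisors}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $D$ by $K-D$ if necessary, we assume $\deg D\leq g-1$, so that
$\dim|D|=r$. The system $|D|$ is base point free by Proposition~\ref{degree}.
It is not simple, by Theorem~\ref{webs} in case (i), Proposition~\ref{large}
in case (ii), Proposition~\ref{gonality} in case (iii), and
Proposition~\ref{bounds} in cases (iv) and (v). Theorem~\ref{monnier} gives a
very special covering $\pi:X\to X'$. A second one would force
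$g\leq4g'+1=2s-3$ by (\ref{cs}), so $\pi$ is unique.

Let $|F|$ be very special of dimension $\rho$, and neither a pencil nor the
residual of a pencil. By Proposition~\ref{degree}, $\rho$ is odd,
$\deg F=2(g'+\rho)$ and $\dim|K-F|=g+1-s-\rho$. Hence
$3\leq\rho\leq g-s-2$. One of $F$ and $K-F$ has degree at most $g-1$. By
Lemma~\ref{cover} it is not simple, so it is induced by $\pi$. The canonical
class of a double covering is a pull-back, so in either case $F\sim\pi^*F'$
for some $F'$. We have $\deg F'=g'+\rho$ and $\delta(F')=g'+1$. Riemann--Roch
gives $\dim|F'|\geq\rho$, whence $|F|=\pi^*|F'|$.

Conversely, let $F'$ be as in the statement, and put $F=\pi^*F'$. Then
$\delta(F)=s$, $\deg F=s+2\rho-2$ and
$\dim|F|\geq\dim|F'|\geq\rho>\deg F-g$. So $|F|$ is special, and very special.
By Proposition~\ref{degree} its dimension is $\rho$, and so $|F|=\pi^*|F'|$.
\end{proof}

Smooth curves of bidegree $(s,4)$ were proposed as a source of very special
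webs in \cite[\S3]{Mo3}, where the study of webs on quadrics is credited to a
suggestion of Coppens and existence is noted for $s=3,4$. We use nodal curves
of the same bidegree, mapped to rational normal scrolls.

\begin{proof}[Proof of Theorem \ref{existence}]
Write $r=2k+1$ and $g=3s-3-2\nu$, so that $0\leq\nu\leq s-2-k$. On
$\PP^1\times\PP^1$, with affine coordinates $x,y$, consider the curve
$$(x^2+1)(x^2+4)\prod_{j=1}^s(y-j)=0 .$$
Its $4s$ nodes are non-real. They form a grid, so they impose independent
conditions on forms of bidegree $(4,s)$. As in Brusotti's theorem, the
implicit function theorem then gives a small real deformation that keeps the
$2\nu$ nodes near $(\pm2\sqrt{-1},j)$, $j\leq\nu$, and smooths all the others.
The smoothed nodes connect all the $s+4$ lines, so the new curve is
geometrically irreducible. Its normalization $X$ has genus $3(s-1)-2\nu=g$,
and $X(\RR)$ consists of $s$ circles close to the lines $y=j$.

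Let $A$ and $B$ be real fibres of $x$ and $y$ on $X$. Then
$\deg A=\delta(A)=s$, $\deg B=4$ and $\delta(B)=0$. The divisor $D=A+kB$ has
degree $s+4k$ and $\delta(D)=s$. It is simple because $\cO(1,k)$ is very
ample.

By adjunction and the vanishing of $H^0$ and $H^1$ of $\cO(-3,-2-k)$, the
space $H^0(K-D)$ consists of the forms of bidegree $(1,s-2-k)$ that vanish at
the nodes. A $2\times\nu$ grid imposes independent conditions on these forms,
and so do the nodes, which are close to it. Hence
$\ell(K-D)=2(s-1-k-\nu)>0$. By Riemann--Roch,
$$\dim|D|=2k+1>2k=\tfrac12(\deg D-\delta(D)),$$
so $D$ is very special of dimension $r$. The function $y$ has degree $4$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{all} and \ref{geography}]
By Proposition~\ref{degree}, the number $r$ in Theorem~\ref{main} is odd. If
$r=3$, condition (i) holds. If $r\geq5$, condition (ii) holds when $s\leq10$,
and condition (iii) holds when the gonality is at most $6$. Together with
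condition (v), this proves Corollary~\ref{all}.

A very special system of dimension $r$ has degree at most $g-1$ exactly when
$g\geq s+2r-1$. The conditions of Corollary~\ref{geography} are therefore
necessary by Proposition~\ref{degree} and Theorem~\ref{main}, and sufficient
by Theorem~\ref{existence}.
\end{proof}

\end{document}
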